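\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ee{{\rm e}}
\def\Fock{{\rm Fock}}
\def\Res{{\rm Res}}
\def\Jac{{\rm Jac}}
\def\orb{{\rm orb}}
\def\mm{{\mathfrak m}}
\def\HH{{\mathcal H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Gepner models and vertex algebras of mirror symmetry]
{Half-twisted Gepner models and vertex algebras of mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify Borisov's vertex algebras of mirror symmetry of Fermat type
with the marginal deformations of half-twisted Gepner models, to all orders
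in both the complex structure and the K\"ahler parameters. The proof rests
on a non-perturbative result: the half-twist of any unitary $N=(2,2)$
theory that obeys the Landau--Ginzburg equations of motion is computed by
Witten's free field complex.
\end{abstract}

\maketitle

\section{Introduction}

An $N=(2,2)$ superconformal field theory has real analytic correlation
functions. Its cohomology with respect to one right-moving supercharge is
an $N=2$ vertex algebra, called the half-twist \cite{W1}. The half-twist
contains both chiral rings and determines the elliptic genus. It also
contains infinitely many states whose multiplicities and products are
determined by neither.

Borisov \cite{B1,B2} attached $N=2$ vertex algebras $V_{f,g}$ to a pair of
dual reflexive Gorenstein cones with coefficient functions $f$ and $g$.
Their definition is combinatorial and visibly mirror symmetric. The
conjecture that motivates \cite{B2} is that they are the half-twists of the
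actual Calabi--Yau theories, for some identification of parameters.
As evidence, that paper proves a positivity property and computes the
chiral rings as vector spaces.

For the quintic threefold, the theory is known exactly at the Gepner point
\cite{Gep}, and one reaches nearby theories by inserting integrals of
marginal fields into correlation functions. We give a rigorous meaning to
this procedure for half-twists, and we prove Borisov's conjecture for the
family so obtained. An element $\alpha$ of a half-twist $V$ that satisfies
a Maurer--Cartan equation gives a perturbed algebra $\HH(V,\alpha)$. Its
differential and product are integrals of correlation functions of the
full theory over the spaces $\overline M_{0,n}$.

\medskip\noindent
{\bf Theorem \ref{main}} (Gepner case){\bf .}
\emph{Let $K$ be a simplicial reflexive Gorenstein cone whose Fermat
exponents are at least $3$, and let $V^{\orb}$ be the half-twist of the
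corresponding Gepner model. Over the formal neighborhood of the Fermat
point in the space of all pairs $(f,g)$, there is a Maurer--Cartan element
$\alpha(f,g)$ such that $V_{f,g}\cong\HH(V^{\orb},\alpha(f,g))$ as vertex
algebras.}

\medskip
This applies to both members of a Greene--Plesser mirror pair. For the
quintic it accounts for all $102$ marginal $N=(2,2)$ couplings.

\medskip\noindent
{\bf Corollary \ref{quintic}.}
\emph{After a formal change of parameters, the $102$-parameter
perturbation of the half-twisted Gepner model $(3)^5$ is Borisov's family
of $N=2$ vertex algebras for the quintic.}

\medskip
The main ingredient involves no formal parameters and no rationality
assumption. We call a unitary $N=(2,2)$ theory a Landau--Ginzburg theory if
it has the expected central charge and the generators of its chiral ring
satisfy equations of motion. The latter is a non-vanishing condition on
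finitely many three-point functions, see Definition \ref{defLG}.

\medskip\noindent
{\bf Theorem \ref{LG}.}
\emph{The half-twist of a Landau--Ginzburg theory is isomorphic, as an
$N=2$ vertex algebra, to the cohomology of the $\beta\gamma$-$bc$ system
with differential $\oint\sum_i\partial_iW\,c_i$, for a quasi-homogeneous
polynomial $W$ with an isolated singularity.}

\medskip
The idea is to add two sets of free superfields $y_i,x_i$ with the coupling
$\sum_i y_i(\phi_i-x_i)$, where the $\phi_i$ generate the chiral ring.
Eliminating $y$ and $x$ returns the original half-twist. The equations of
motion and unitarity allow us to eliminate instead $y$ together with the
whole original theory, and this leaves the free fields $x$.

We should say what is not proved. Theorem \ref{main} concerns formal power
series. As is customary, we leave out the complex conjugate couplings,
which are exact for the supercharge. We construct neither sigma models of
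Ricci-flat metrics nor a Landau--Ginzburg theory for every $W$. The Gepner
case needs no such existence assumption.

The free field complex in Theorem \ref{LG} was derived from the Lagrangian
by Witten \cite{W2}, and its orbifold version by Kachru and Witten
\cite{KW}. Gorbounov and Malikov \cite{GM} related that orbifold to
Borisov's construction. At the Fermat point, Borisov's complex consists of
the resolutions of minimal model representations found by Feigin and
Semikhatov \cite{FS}. This was observed by Parkhomenko \cite{Pa} and is used
in recent physics work such as \cite{BGM}. These comparisons do not control
the integrals that govern deformations. Moriwaki \cite{Mo1} developed
half-twists and spectral flow for unitary full vertex algebras. The
description of perturbations by $L_\infty$ operations is explained at a
physical level by Gaiotto, Kulp and Wu \cite{GKW}, and our integrals are a
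variant of those of Li and Zhou \cite{LZ}. Lagrange multiplier superfields
such as $y_i$ are a standard device in physics.

The paper is organized as follows. Section \ref{sec.th} sets up theories
and their half-twists, and Section \ref{sec.pert} defines the
perturbations. Section \ref{sec.LG} treats Landau--Ginzburg theories.
In Section \ref{sec.flow} we pass to orbifolds and bring in $V_{f,g}$.
The main theorem is proved in Section \ref{sec.main}, and Section
\ref{sec.oq} lists some open questions.

\section{Theories and their half-twists}\label{sec.th}

We normalize the $N=2$ algebra by $\{G^+_{-1/2},G^-_{-1/2}\}=L_{-1}$ and put
$$\hat c=c/3,\qquad T=L_{-1},\qquad G=G^-_{-1/2},\qquad
H=L_0-\tfrac12J_0.$$
The eigenvalues of $L_0$ and $J_0$ are called \emph{weight} and
\emph{charge}. Bars refer to right movers.

\begin{definition}\label{defth}
A \emph{theory} is a super vector space $F$ with a vacuum $1$, graded by
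real eigenvalues of $L_0,\bar L_0$ and possibly by auxiliary gradings. For
fixed auxiliary degrees, $L_0$ and $\bar L_0$ are bounded below, and the
states with $L_0+\bar L_0$ below any bound span a finite-dimensional space.
For distinct $z_i\in\CC$ there are products $a_1(z_1)\cdots a_n(z_n)$ in the
completion of $F$, with the following properties.
\begin{enumerate}
\item They are real analytic, graded symmetric and unital, preserve the
auxiliary gradings, and satisfy $a(0)=a$. They are covariant under the
affine group of $\CC$, and $L_{-1},\bar L_{-1}$ act on each field as
$\partial_z,\partial_{\bar z}$.
\item For every nested family of clusters of points, the iterated operator
product expansion converges absolutely and locally uniformly, with all
derivatives, once each cluster is small enough relative to the next.
\item $F$ has antiholomorphic $N=2$ currents, and is a direct sum of unitary
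highest weight Neveu--Schwarz modules over them.
\end{enumerate}
A \emph{unitary $N=(2,2)$ theory} has no auxiliary gradings. It has in
addition holomorphic $N=2$ currents, a unique vacuum, a positive definite
invariant Hermitian form, and parity $(-1)^{J_0-\bar J_0}$.
\end{definition}

These are the usual genus zero axioms, compare \cite{HK,Mo1}. Tensor
products of theories are theories. A suitably graded vertex algebra is a
theory on which the right movers act trivially.

The \emph{half-twist} of $F$ is $V=\ker\bar H$. By (3) we have $\bar H\geq0$,
and $V$ is isomorphic to the cohomology of $\bar G^+_{-1/2}$, see
\cite{LVW}. The operators $\bar G^+_{-1/2}$ and $\bar G^-_{1/2}$ kill $V$.
The projection ${\rm pr}\colon F\to V$ kills the images of
$\bar G^\pm_{-1/2}$, $\bar G^-_{1/2}$ and $\bar L_{-1}$. On $V$ we have
$\bar J_0\geq0$. The states with $\bar J_0=0$ are called
\emph{holomorphic}, and they are killed by $\bar G^-_{-1/2}$. In a unitary
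theory $\bar J_0$ is bounded on $V$, so the weight spaces of $V$ are
finite-dimensional.

Put $a^\bullet(z)=a(z)+d\bar z\,(\bar G^-_{-1/2}a)(z)$. For $a_i\in V$ we
consider the differential forms
$$\Omega=a_1^\bullet(z_1)\cdots a_n^\bullet(z_n),\qquad
\omega={\rm pr}\,\Omega .$$
By fixing two of the points we regard the matrix coefficients of $\omega$ as
forms on $M_{0,n+1}$, the last marked point being $\infty$.

The boundary divisors $D_I$ of $\overline M_{0,n+1}$ correspond to the proper
subsets $I\subset\{1,\ldots,n\}$ with $|I|\geq2$. Near $D_I$ we write
$z_i=w+\epsilon u_i$ for $i\in I$, where $w$ is one of the points of the
cluster. The inner configuration $(u_i)$ and the outer configuration
$(w,z_j)_{j\notin I}$ define a retraction onto $D_I$. A local equation
$\epsilon_I$ of $D_I$ is $\epsilon$ times a function of these two
configurations.

We call a form \emph{tame} if, near each boundary point and for every $l$,
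it is a finite sum of forms
$$\prod_I\epsilon_I^{a_I}\bar\epsilon_I^{\,b_I}
(d\bar\epsilon_I/\bar\epsilon_I)^{e_I}\wedge(\text{a form of class }C^l).$$
Here $a_I-b_I\in\ZZ$, the $a_I$ are bounded below independently of $l$,
$e_I\in\{0,1\}$, $b_I\geq0$, and $b_I>0$ if $e_I=1$.

\begin{lemma}\label{omega}
The form $\omega$ is $\bar\partial$-closed and tame. It is killed by
contraction with $\sum\partial_{\bar z_i}$ and with
$\sum\bar z_i\partial_{\bar z_i}$. Along $D_I$, its part of order zero in
$\bar\epsilon$ is obtained by inserting the form $\omega$ of the cluster $I$
into the form $\omega$ of the outer configuration.
\end{lemma}

\begin{proof}
The operator $\bar\partial$ acts on $\Omega$ as $\pm\bar G^+_{-1/2}$, so
$\bar\partial\omega=0$. Let $\vartheta_i$ denote $\bar G^-_{-1/2}$ applied to
the $i$-th input. The Ward identities say that $\sum\vartheta_i$ and
$\sum\bar z_i\vartheta_i$ act as $\bar G^-_{-1/2}$ and $\bar G^-_{1/2}$ on
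the output. Since $\vartheta_i$ raises $\bar H$ by one, the substitution
$z_i=w+\epsilon u_i$ gives
$$\Omega(z)=\ee^{wL_{-1}+\bar w\bar L_{-1}+d\bar w\,\bar G^-_{-1/2}}\,
\epsilon^{L_0-\sum h_i}\,\bar\epsilon^{\,\bar H}\,
\ee^{(d\bar\epsilon/\bar\epsilon)\bar G^-_{1/2}}\,\Omega(u),$$
where $h_i$ is the weight of $a_i$. Applying ${\rm pr}$ proves the claim
about contractions.

Now apply this formula to a cluster. The exponents of $\bar\epsilon$ are
nonnegative. The terms with exponent zero come from $V$, and they contain no
$d\bar\epsilon$ because $\bar G^-_{1/2}V=0$. This proves the last claim. It
also gives the required inequalities for each monomial of the convergent
series in Definition \ref{defth}(2). For each $I$ we keep finitely many of
the lowest exponents and absorb the others into the $C^l$ factor.
\end{proof}

\begin{lemma}\label{stokes}
Let $k=n-2$, and let $\rho_I$ be the squared norm of the equation of $D_I$ in
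some Hermitian metric. For a tame $(k,k)$-form $\eta$, the integral
$\int\prod\rho_I^{s_I}\eta$ continues holomorphically to $s=0$. Its value
there, denoted $\int\eta$, is independent of the metrics. For a tame
$(k-1,k)$-form $\xi$ we have $\int\partial\xi=0$. For a closed tame
$(k,k-1)$-form $\xi$ we have
$$\sum_I\int_{D_I}\Res_I\,\xi=0,$$
where $\Res_I$ is the coefficient of $\bar\epsilon^{\,0}d\epsilon/\epsilon$.
\end{lemma}

\begin{proof}
Use a partition of unity, and Taylor expand in $\epsilon_I,\bar\epsilon_I$
until the remainders are integrable. Angular integration leaves the terms
$|\epsilon_I|^{2s_I+2p}d\epsilon_Id\bar\epsilon_I$, which have a pole at
$s_I=-p-1$. Tameness gives $p>-1$, so there is no pole at $s=0$. The same is
true after inserting $h^{s'}$ for a smooth function $h>0$, which shows
independence of the metrics.

Next, $\int d(\prod\rho_I^{s_I}\xi)=0$ for large $s$, and hence for all $s$.
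The forms $\partial\log\rho_I\wedge\xi$ are tame and come with a factor
$s_I$, so they contribute nothing at $s=0$. The forms
$\bar\partial\log\rho_I\wedge\xi$ also come with a factor $s_I$, but now
$p=-1$ occurs. The resulting simple pole is a universal constant times the
integral of $\Res_I\xi$. Here we use a partition of unity pulled back from
$D_I$, and note that derivatives of the smooth factors of
$\prod\rho_I^{s_I}$ vanish at $s=0$.
\end{proof}

\section{Perturbations of half-twists}\label{sec.pert}

Let $\alpha$ be an odd element of $V$, with coefficients in a
supercommutative ring. The form
$\theta(w)=\frac1{2\pi i}\,dw\,\alpha^\bullet(w)$ is even. We define
$$Y^{(k)}_\alpha(a,z)b=\frac1{k!}\int_{\CC^k}{\rm pr}\,
\theta(w_1)\cdots\theta(w_k)\,a(z)\,b(0)$$
by Lemma \ref{stokes}. By covariance this is a Laurent series in $z$. We put
$Y_\alpha=\sum_{k\geq0}Y^{(k)}_\alpha$ and
$$d_\alpha=\sum_{k\geq0}\frac{\Res_zY^{(k)}_\alpha(\alpha,z)}{k+1},\qquad
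\Theta(\alpha)=\sum_{k\geq0}
\frac{\Res_zY^{(k)}_\alpha(\alpha,z)\alpha}{(k+1)(k+2)}.$$
Thus $Y^{(0)}$ is the vertex algebra structure of $V$, and $Y_\alpha$ is the
product in the presence of $\exp\int\theta$. If $\alpha=G\phi$, then
$\int\theta$ is the usual superpotential term, a multiple of
$\int G^-_{-1/2}\bar G^-_{-1/2}\phi\,d^2w$.

\begin{proposition}\label{ops}
The following hold order by order in $\alpha$.
\begin{enumerate}
\item $Y_\alpha$, $d_\alpha$ and $\Theta(\alpha)\bmod TV$ depend only on
$\alpha\bmod TV$. The derivatives of $d_\alpha$ and of
$\Theta\bmod TV$ in a direction $v$ are $\Res_zY_\alpha(v,z)$ and
$d_\alpha v$.
\item Let $Q$ be the odd vector field on $V/TV$ with
$Q\alpha=-\Theta(\alpha)$. Then $Q^2=0$, $(Q+d_\alpha)^2=0$, and $Q+d_\alpha$
is a derivation of $Y_\alpha$.
\item For $k\geq1$, the multilinear operation $Y^{(k)}$ vanishes if any of
its $k+2$ inputs is holomorphic. In a tensor product of two theories, it also
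vanishes if each input lies in one of the factors and both factors occur.
\end{enumerate}
\end{proposition}

\begin{proof}
Inserting $Ta$ at a point $w_i$ gives a $\partial$-exact form. Next, the term
of order $j$ in $d_\alpha b$ is the integral of
$\theta(w_1)\cdots\theta(w_j)b(0)/j!$ over a sphere around $0\in\CC^j$. By
this we mean $2\pi i$ times the integral over $M_{0,j+2}$ of the contraction
of its scale invariant part with the Euler field. Indeed, in the coordinates
$z=w_1$ and $w_i/z$ this is our formula for $d_\alpha$. The description is
symmetric in the $w_i$. Likewise, the integral of $\theta^j/j!$ over a sphere
around the diagonal is $-\frac1{2\pi i}dw$ times the term of order $j$ in
$\Theta$. It is symmetric modulo $TV$, since a change of base point acts by
$\ee^{(w_i-w_{i'})T}$. This proves (1).

For (2), apply Lemma \ref{stokes} to the $(k,k-1)$-part of
${\rm pr}\,\theta^k a(z)b(0)/k!$. By Lemma \ref{omega}, the residue along
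$D_I$ is computed by first integrating the cluster $I$ over its sphere.
Clusters that contain only $a$, only $b$, both, or neither give respectively
$$Y_\alpha(d_\alpha a,z)b,\qquad Y_\alpha(a,z)d_\alpha b,\qquad
d_\alpha Y_\alpha(a,z)b,\qquad (QY_\alpha)(a,z)b.$$
The number of clusters of a given size distributes the factorials correctly.
Since $\theta$ is even and the spheres bound balls with their complex
orientation, the only signs are the Koszul sign of $a$ and the reversed
orientation at infinity in the third case. This is the derivation property.
The same argument applied to the sphere integrals of $\theta^jb/j!$ and
$\theta^j/j!$, in one lower antiholomorphic degree, gives
$d_\alpha^2+Qd_\alpha=0$ and $Q\Theta\equiv0$.

For (3), a holomorphic input contributes no $d\bar z$. If $n'$ inputs are not
holomorphic, then the two contractions in Lemma \ref{omega} show that
$\omega$ has degree at most $\max(n'-2,0)$. But $Y^{(k)}$ needs degree $k$.
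In the tensor product case $\omega$ is a product of two forms, and the sum
of the two bounds is less than $k$.
\end{proof}

Thus $V/TV$ is an $L_\infty$ algebra. We call $\alpha$ a \emph{Maurer--Cartan
element} if $\Theta(\alpha)\in TV$. Then $d_\alpha$ is a differential, and we
denote by $\HH(V,\alpha)$ its cohomology with the product $Y_\alpha$. By (3),
the vacuum is a unit for this product. We will not need the other vertex
algebra axioms for $\HH(V,\alpha)$, since in our cases they follow from the
isomorphisms that we prove. All sums will be finite, at least modulo every
power of the maximal ideal $\mm$ of a ring $S$ of formal parameters.

By (3), adding a holomorphic element $\gamma$ to $\alpha$ leaves $Y_\alpha$
unchanged and adds $\gamma_{(0)}$ to $d_\alpha$. Also, $d_\alpha$ acts on
holomorphic states as $\alpha_{(0)}$.

\begin{lemma}\label{gauge}
Let $\alpha$ be a Maurer--Cartan element and $\lambda$ an even element, both
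of weight one. Assume that they have degree zero for some gradings which,
together with the weight, split each $V\otimes S/\mm^l$ into
finite-dimensional pieces. Assume that for a further grading $\nu$, modulo
$\mm$, all terms of $\alpha$ have $\nu\geq0$ and all terms of $\lambda$ have
$\nu>0$. Then, provided the sums are finite, the equation
$$\alpha'(s)=d_{\alpha(s)}\lambda,\qquad\alpha(0)=\alpha$$
defines a path of Maurer--Cartan elements, and there are natural
isomorphisms
$$\HH(V\otimes P,\alpha(0))\cong\HH(V\otimes P,\alpha(1))$$
for graded $S$-modules $P$ of finite length. They respect products, and they
fix the holomorphic states killed by $\lambda_{(0)}$ and all
$\alpha(s)_{(0)}$.
\end{lemma}

\begin{proof}
Filter by powers of $\mm$ and then by $\nu$. The equation is strictly
triangular, so its solution is polynomial in $s$ modulo each $\mm^l$. It is
the gauge flow of the $L_\infty$ algebra, so $\alpha(s)+ds\,\lambda$ is a
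Maurer--Cartan element over the de Rham algebra $\CC[s,ds]$, see
\cite{Get}. Proposition \ref{ops} makes $V\otimes P[s,ds]$ a complex with a
product. Evaluations at $s=0,1$ respect this structure. They are
quasi-isomorphisms, because the associated graded complex is the tensor
product of $\CC[s,ds]$ with a constant complex. The holomorphic states in
question are cocycles independent of $s$.
\end{proof}

We will also use truncations. For a complex $C$ graded by real numbers, with
differential of degree one, let $\tau C$ be the sum of the components of
negative integer degree and the cocycles of degree zero. If the cohomology
of $C$ lies in degree zero, then $C\leftarrow\tau C\to H^0(C)$ are
quasi-isomorphisms. They respect every product of degree zero.

\section{Landau--Ginzburg theories}\label{sec.LG}

Let $F$ be a unitary $N=(2,2)$ theory with half-twist $V$. We call
$\bar J_0$ the \emph{degree}. The chiral ring $R$ is the kernel of $H$ on $V$,
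and it is finite-dimensional. Suppose that $R$ is minimally generated by
elements $\phi_1,\ldots,\phi_r$, where $\phi_i$ has both charge and degree
$q_i>0$. For $u,v\in R$, let $\ell_k(u,v)$ be the coefficient of the vacuum
in $Y^{(1)}_{G\phi_k}(u,z)v$.

The number $\ell_k(u,v)$ vanishes unless the charges of $u$ and $v$ are
positive and $q_u+q_v+q_k=1$. In that case it is, up to a universal constant,
the three-point coefficient of $G^-_{-1/2}\bar G^-_{-1/2}\phi_k$, $u$ and $v$
multiplied by the convergent integral
$$\int_\CC|w|^{2q_u-2}|w-1|^{2q_v-2}d^2w>0 .$$
So it measures the occurrence of $G^+_{-1/2}\bar G^+_{-1/2}\phi_k^*$ in the
product of $u$ and $v$, where $\phi_k^*$ is the conjugate field.

\begin{definition}\label{defLG}
We call $F$ a \emph{Landau--Ginzburg theory} if $\hat c=\sum(1-2q_i)$ and for
each $j$ there are $u_1,\ldots,u_r\in R$ such that
$$\sum_i\phi_iu_i=0\ \text{ in }R,\qquad
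\sum_i\ell_k(\phi_i,u_i)=\delta_{jk}\ \text{ for all }k.$$
\end{definition}

The second condition says that $G^+_{-1/2}\bar G^+_{-1/2}\phi_j^*$ appears
when one splits the points in a relation of the chiral ring. This is the
equation of motion $\bar D^2\bar\phi_j\sim\partial_jW$, by which
Landau--Ginzburg models are recognized in physics \cite{Za}. We do not
assume that the relations of $R$ come from a potential.

\begin{remark}\label{vertexop}
Suppose that $U\neq0$ has charges $(p,\bar p)$ and weights
$(p^2/2\hat c,\bar p^2/2\bar{\hat c})$. Then
$$U(z)\phi_i=z^{pq_i/\hat c}\,\bar z^{\bar pq_i/\bar{\hat c}}\,
(\psi+O(|z|))\quad\text{with }\psi\neq0 .$$
Indeed, $U$ has weight zero for the Virasoro algebras that commute with $J$
and $\bar J$. By unitarity it satisfies the differential equations of a
vertex operator of these currents, which gives the expansion. For the same
reason $U^*(w)U(z)$ is a nonzero multiple of an exponential of the currents,
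so $\psi\neq0$.
\end{remark}

\begin{example}\label{minimal}
We recall the diagonal minimal model with $\hat c=k/(k+2)$, $k\geq1$, following
\cite{ZF}. The diagonal $SU(2)_k$ model is constructed in \cite{HK}, and its
iterated expansions converge by \cite[Theorem 3.9]{Mo2}. Write it as
$\bigoplus P_{m,\bar m}\otimes\pi_m\otimes\bar\pi_{\bar m}$, where
$\pi,\bar\pi$ are Fock modules of the Cartan currents. For integers $s,\bar s$
with $m+2s=\bar m+2\bar s$, replace these by Fock modules of level $\hat c$ and
charges $\frac{m-ks}{k+2}$, $\frac{\bar m-k\bar s}{k+2}$. The exponents of $z$
and $\bar z$ change by amounts that differ by the integer $ss'-\bar s\bar s'$.
So the products stay single-valued and their expansions still converge. The
minimal model is obtained by setting the central unit with
$(m,\bar m,s,\bar s)=(k,k,1,1)$ equal to $1$. It is unitary, and its chiral
ring is $\CC[\phi]/\phi^{k+1}$ with $q=1/(k+2)$, see \cite{LVW}.

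We claim that it is a Landau--Ginzburg theory. Remark \ref{vertexop} applies
to $U=\phi^k$. The state $\psi$ has charge $1-q$ and weight $(1+q)/2$ on both
sides. It is killed by $G^+_{-1/2}$ and $\bar G^+_{-1/2}$, because $U$ and
$\phi$ are. Since $H\psi=\bar H\psi=q\psi$, it is a nonzero multiple of
$G^+_{-1/2}\bar G^+_{-1/2}\chi$, where $\chi=\bar G^-_{1/2}G^-_{1/2}\psi$. The
state $\chi$ has charge $-q$ and weight $q/2$ on both sides, so it is a
multiple of $\phi^*$. Hence $\ell(\phi,\phi^k)\neq0$.
\end{example}

For numbers $0<q_i<1$, let $X(q)$ be the $\beta\gamma$-$bc$ system with even
generators $x_i,\beta_i$, odd generators $c_i,b_i$, and pairings
$\beta_{i(0)}x_j=b_{i(0)}c_j=\delta_{ij}$. It has an $N=2$ structure with
$\hat c=\sum(1-2q_i)$, see \cite{W2}. In it $x_i$ and $b_i$ are chiral
primaries of charges $q_i$ and $1-q_i$, and $c_i=Gx_i$, $\beta_i=Gb_i$. All
generators have positive weight. We give $x_i,c_i$ degree $q_i$ and
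$b_i,\beta_i$ degree $-q_i$. For a polynomial $W(x)$ of degree one, let $V_W$
be the cohomology of $X(q)$ with respect to
$(GW)_{(0)}=\Res\sum\partial_iW\,c_i$.

From now on $F$ is a Landau--Ginzburg theory. Then $q_i<1$, since
$\ell_i\neq0$. Put $X=X(q)$ and $X'=X(1-q)$, and denote the chiral primaries
of $X'$ by $y_i,b'_i$. The half-twist of $F\otimes X'\otimes X$ is
$$B=V\otimes X'\otimes X.$$
Its degree is a sum of three gradings $\deg_V+\deg_{X'}+\deg_X$. The kernel
of $H$ on $B$ is $B_0=R[y,x]\otimes\wedge(b',b)$. On $B_0$, charge minus
degree counts the variables $b',b$.

Let $U^i\subset B_0$ be the subspace of charge one and degree $i$. Then
$U^1\subset R[y,x]$ and $U^2=0$. Let $u\in U^1$ have no term that lies in $R$.
Every term of $u$ has $\deg_V<1$, and every integration lowers $\deg_V$ by
one. Since $\deg_V\geq0$, the sums that define the operations for $\alpha=Gu$
are finite. The operator $G$ is a derivation of all the operations and
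$G^2=0$. So $G$ anticommutes with $d_{Gu}$, and $\Theta(Gu)\in GU^2=0$. We
will use
$$u_0=\sum y_i\phi_i,\qquad u_1=-\sum y_ix_i,\qquad
Z=\HH(V\otimes X',Gu_0).$$

\begin{lemma}\label{flip}
The kernel of $H$ on $Z$ is spanned by the vacuum.
\end{lemma}

\begin{proof}
The complex in question is $R[y]\otimes\wedge(b')$. The fields $y_i$ and
$Gy_i$ all commute, so they enter only through their modes $y_i$ and
$\partial/\partial b'_i$. The differential preserves charge and has degree
one, so it removes exactly one $b'$. It is therefore
$\sum\Phi_i\,\partial/\partial b_i'$, where the $\Phi_i$ are commuting
$\CC[y]$-linear operators on $R[y]$. By Proposition \ref{ops}(1),
$$\Phi_iv=\phi_iv+\sum_ky_k\,[z^0]\,Y^{(1)}_{G\phi_k}(\phi_i,z)v+O(y^2).$$
The graded $\CC[y]$-module $E=R[y]/\sum\Phi_iR[y]$ satisfies $E/(y)E=\CC$. In
particular it is generated by $1$, and the maximal ideal of $R$ maps into
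$(y)E$. For the elements $u_i$ of Definition \ref{defLG}, the relation
$\sum\Phi_iu_i=0$ in $E$ reads $y_j\in(y)^2E$. So $E=\CC$ by Nakayama's lemma.

As a module over $\CC[y,\Phi]$, the space $R[y]$ is Cohen--Macaulay of
dimension $r$, because it is finite and free over $\CC[y]$. The $\Phi_i$ form a
system of parameters, hence a regular sequence. Their Koszul complex thus has
cohomology $E$.
\end{proof}

\begin{lemma}\label{path}
There is a polynomial $W(x)$ of degree one such that $Gu_1$ is joined to
$G(u_0+W)$ by finitely many flows as in Lemma \ref{gauge}. These flows fix
the $N=2$ currents of $B$.
\end{lemma}

\begin{proof}
We take $\lambda=Gv$ with $v\in U^0$. Then $\alpha(s)=Gu(s)$, where
$u'=-d_{Gu}v$. We join both elements to $G(u_0+u_1)$.

Let $\nu$ be the grading that vanishes on $V$, is preserved by $G$, and has
$\nu(y_i)=q_i$, $\nu(x_i)=-q_i$. Then $u_1$ has $\nu=0$, and the terms of
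$u_0$ have $\nu>0$. On $B_0$, the operator $d_{Gu_1}$ is the Koszul
differential of the sequence $(x,y)$. So every element of $U^1$ with $\nu>0$
is the differential of some $v\in U^0$ with the same $\nu$. A flow therefore
removes the lowest term with $\nu>0$ and changes only the higher ones. As
$U^1$ is finite-dimensional, we reach $u_1$ in finitely many steps. All terms
along the way contain some $y_i$, so the sums are finite.

Now take $\nu=\deg_X$. Then $u_0$ has $\nu=0$, and the terms of $u_1$ have
$\nu>0$. Lemma \ref{flip} and $U^2=0$ give
$$U^1=d_{Gu_0}U^0\oplus\CC[x]_1 ,$$
where $\CC[x]_1$ denotes the polynomials of degree one. The same induction
moves all terms with $\nu>0$ into $\CC[x]$. These terms contain some $x_i$, so
the sums are again finite.

The elements $u(s)$ and $v$ have weight $1/2$. They are chiral primaries,
because the only state of weight zero is the vacuum, while $u(s)$ has degree
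one and $v$ has $\nu>0$. For a chiral primary $u$ of charge one,
skew-symmetry shows that $(Gu)_{(0)}$ kills $J$, $G^\pm$ and $L$.
\end{proof}

\begin{theorem}\label{LG}
Let $F$ be a Landau--Ginzburg theory. Then $W$ has an isolated singularity,
and there is an isomorphism of $N=2$ vertex algebras $V\cong V_W$ that
preserves degrees. In particular $R\cong\Jac(W)$.
\end{theorem}

\begin{proof}
The element $Gu_1$ is holomorphic, and its zero mode is acyclic on the span of
the generators of $X'\otimes X$. So $\HH(B,Gu_1)=V$, and the $N=2$ currents of
$B$ represent those of $V$. The element $GW$ is holomorphic too. Lemma
\ref{path} and the K\"unneth formula therefore give
$$V\cong Z\otimes V_W,$$
compatibly with products, degrees and $N=2$ currents. We need to show that
$Z=\CC$.

By Lemma \ref{flip}, the kernel of $H$ on the right is the Koszul homology of
the $\partial_iW$. It is isomorphic to $R$, so the singularity is isolated and
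$R=1\otimes\Jac(W)$. Since $R$ needs $r$ generators, $W$ has no terms of order
less than three. An isolated singularity contains, for each $i$, a monomial
$x_i^ax_j$. Here $a\geq2$, so $q_i<1/2$. Hence the Jacobian ideal vanishes in
degrees at most $1/2$.

Let $\mathfrak c\subset V$ be the space of states of weight one, charge zero
and degree zero. Since $Z$ embeds in $V$, its degrees are nonnegative. So
$\mathfrak c=\mathfrak c_Z\oplus\mathfrak c_W$, with summands in the two
factors. They are orthogonal for the bilinear form $a_{(1)}a'$. We claim that
\begin{equation}\label{cZ}
\mathfrak c_Z=\{a\in\mathfrak c:\ a_{(0)}R=0\}.
\end{equation}
One inclusion is clear. An element of $\mathfrak c_W$ is represented by
$$\sum P_i(x)\beta_i+\sum P_{ij}(x)b_ic_j,\qquad
\deg P_i=q_i,\quad\deg P_{ij}=q_i-q_j.$$
If it kills $\Jac(W)$, then the $P_i$ lie in the Jacobian ideal and so vanish.
The cocycle condition becomes $\sum_iP_{ij}\partial_iW=0$. As the
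$\partial_iW$ form a regular sequence, the $P_{ij}$ lie in the Jacobian ideal
and vanish too. This proves \eqref{cZ}.

We now use unitarity. The conjugation $a\mapsto a^*$ preserves $\mathfrak c$.
It is normalized so that $a^*_{(0)}$ is the adjoint of $a_{(0)}$,
$a^*_{(1)}a=\|a\|^2$ and $J^*=J$. All the operators $a_{(0)}$ preserve $R$, so
\eqref{cZ} shows that $\mathfrak c_Z$ is stable under conjugation. In the
orthogonal decomposition $J=J_Z+J_X$ we therefore have $J_Z^*=J_Z$. Hence
$$\|J_Z\|^2=J_{Z(1)}J_Z=\hat c-\sum(1-2q_i)=0.$$
So $J_Z=0$, and the $N=2$ relations give $G^\pm_Z=0$ and $L_Z=0$. Thus $H=0$
on $Z$, and $Z=\CC$ by Lemma \ref{flip}.
\end{proof}

We call $W$ the \emph{potential} of $F$. A quasi-homogeneous change of the
variables $x_i$ induces an automorphism of the $N=2$ algebra $X$, see
\cite{MSV}. So we may replace $W$ by any polynomial obtained from it in this
way. The potential of Example \ref{minimal} is $x^{k+2}$.

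\section{Spectral flow and vertex algebras of mirror symmetry}\label{sec.flow}

We recall the definition from \cite{B2}. Let $K$ and $K^*$ be dual reflexive
Gorenstein cones in dual lattices $M$ and $N$, with degree elements $\deg$ and
$\deg^*$. Let $\Delta$ and $\Delta^*$ be their sets of lattice points of
degree one. The algebra $\Fock_{M\oplus N}$ is the lattice vertex algebra of
$M\oplus N$ tensored with free fermions $m^{ferm}$, $n^{ferm}$. We abbreviate
its vertex operators to $\ee^m$, $\ee^n$. Then $V_{f,g}$ is the cohomology of
the zero mode $D_{f,g}$ of
$$\sum_{m\in\Delta}f(m)\,m^{ferm}\ee^m+
\sum_{n\in\Delta^*}g(n)\,n^{ferm}\ee^n .$$
Any two of these fields have regular operator product, since $m\cdot n\geq0$.
The degree of $\Fock_{m\oplus n}$ is $m\cdot\deg^*+\deg\cdot n$. We apply the
mirror involution to the $N=2$ structure of \cite{B2}, so that
$m^{ferm}\ee^m=G^-_{-1/2}\ee^m$ and $n^{ferm}\ee^n=G^+_{-1/2}\ee^n$.

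Assume that $K$ is simplicial. We number the ray generators so that
$m_i\cdot n_j=a_i\delta_{ij}$, and we assume that the \emph{Fermat exponents}
$a_i$ are at least $3$. Put $q_i=1/a_i$ and $\mu_i=q_im_i$. The lattices
$M'=\bigoplus\ZZ\mu_i\supseteq M$ and $N_0=\bigoplus\ZZ n_i\subseteq N$ are
dual. Let $\eta_i$ be the zero mode of $n_i^{ferm}\ee^{n_i}$. By the
bosonization of \cite{FMS}, in the form given in \cite[Section 6]{B1}, the
joint kernel of the $\eta_i$ on $\Fock_{M'\oplus0}$ is the $N=2$ algebra
$X=X(q)$, with
$$x_i=\ee^{\mu_i},\qquad c_i=\mu_i^{ferm}\ee^{\mu_i},\qquad
b_i=n_i^{ferm}\ee^{-\mu_i}.$$
A function $f$ on $\Delta$ becomes a polynomial $f(x)$ of degree one.

\begin{definition}\label{LGpoint}
A \emph{Landau--Ginzburg point} consists of the following.
\begin{itemize}
\item A partition of the indices into blocks $I_1,\ldots,I_t$. Put
$\rho_j=\sum_{i\in I_j}q_in_i$, $k\rho=\sum k_j\rho_j$ and
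$\Lambda=\{k\in\ZZ^t:k\rho\in N\}$. We require $N=N_0+\Lambda\rho$.
\item A function $f_0=\sum W_j$ on $\Delta$, where $W_j$ is a polynomial in
the variables of $I_j$, and Landau--Ginzburg theories $F_j$ with potentials
$W_j$.
\end{itemize}
We let $g_0$ be $1$ at the points $n_i$ and $0$ elsewhere, and we put
$F=\bigotimes F_j$.
\end{definition}

By Example \ref{minimal}, every $K$ as above has such a point, the
\emph{Gepner point}. Its blocks have size one, $f_0=\sum x_i^{a_i}$, and
$\Lambda\rho=N$.

We now adjoin twisted sectors by spectral flow, as in \cite{Gep,Li,Mo1}.
Put $Q_j=\sum_{i\in I_j}q_i$ and $\hat c_j=|I_j|-2Q_j>0$, and let
$$\Gamma=\Big\{(p,k)\in\QQ^t\times\Lambda:\
\sum_jk'_j(p_j-k_jQ_j)\in\ZZ\ \text{ for all }k'\in\Lambda\Big\}.$$
The pairing
$\langle\gamma,\gamma'\rangle=\sum_j(k_jp'_j+k'_jp_j+\hat c_jk_jk'_j)$ is
integral on $\Gamma$.

Let $A$ be a theory with commuting holomorphic currents $J_j$ of levels
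$\hat c_j$, whose zero modes are diagonalizable. Then
$A=\bigoplus_pA^{(p)}\otimes\pi_p$, where the $\pi_p$ are Fock modules, and its
products factor accordingly. Put
$$A^\Gamma=\bigoplus_{(p,k)\in\Gamma}A^{(p)}\otimes\pi_{p+\hat ck},$$
and use the free boson products for the new charges. The powers of
$z_i-z_{i'}$ change by the integers $\langle\gamma_i,\gamma_{i'}\rangle$. So
$A^\Gamma$ is a theory, once we shift parity by $\langle\gamma,\gamma\rangle$
and insert the usual cocycle of signs. We call $k$ the \emph{sector}. The flow
$\sigma^k$ from $A$ to the sector $k$ is the identity on $A^{(p)}$ and on the
oscillators, and it preserves degrees. On holomorphic fields one has the
formula of \cite{Li},
\begin{equation}\label{Li}
Y(\sigma^ka,z)\sigma^{k'}b=\pm z^{\sum\hat c_jk_jk'_j}E_k(z)\,
\sigma^{k+k'}Y(\Delta_{k'}(z)a,z)\Delta_k(-z)b .
\end{equation}
Here $kJ=\sum k_jJ_j$, $E_k(z)=\exp\sum_{n>0}(kJ)_{-n}z^n/n$, and
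$$\Delta_k(z)=z^{(kJ)_0}\exp\Big(-\sum_{n>0}(kJ)_n(-z)^{-n}/n\Big).$$

In $\Fock_{M'\oplus0}$ with the fermions bosonized, the flow by the current of
the block $I_j$ is the translation that takes the vacuum to
$\prod_{i\in I_j}n_i^{ferm}\ee^{-\mu_i+q_in_i}$. The condition that defines
$\Gamma$ says precisely that the translated state lies over $M$. The $\eta_i$
commute with the currents. Hence $X^\Gamma$ is the joint kernel of the $\eta_i$
on $\Fock_{M\oplus\Lambda\rho}$. The next lemma is a variant of arguments in
\cite{B1,GM}.

\begin{lemma}\label{pictures}
For every $n\in N$, the inclusion of the joint kernel of the $\eta_i$ on
$\Fock_{M\oplus n}$ into $\Fock_{M\oplus(n+N_0)}$ is a quasi-isomorphism for
$D_{f_0,g_0}$.
\end{lemma}

\begin{proof}
For a set $I$ of indices, let $C_I$ be the joint kernel of the $\eta_i$,
$i\in I$, on the part of $\Fock_{M\oplus N}$ that lies over
$n+\sum_{i\notin I}\ZZ n_i$. It is enough to show that
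$C_{I\cup\{j\}}\subset C_I$ is a quasi-isomorphism for $j\notin I$. We view
$C_I$ as a double complex with horizontal differential $\eta_j$, and index
the columns by the coefficient of $n_j$.

The rows are exact, with a homotopy given by a mode of
$\mu_j^{ferm}\ee^{-n_j}$. The columns are exact as well. Indeed, write
$x_j^l=\sum P_i\partial_if_0$ with the $P_i$ homogeneous for the grading by
$M'/M$. The field $x_j^{-l}\sum P_ib_i$ lies in $\Fock_{M\oplus0}$. It is killed
by $\eta_i$ for $i\neq j$, and $(Gf_0)_{(0)}$ sends it to $1$. So its constant
mode is a homotopy.

The quotient of $C_I$ by the columns of nonnegative index is acyclic, as one
sees by repeatedly removing the leftmost component of a cocycle. The columns
of nonnegative index are quasi-isomorphic to the kernel of $\eta_j$ in column
zero, as one sees by repeatedly removing the rightmost component.
\end{proof}

Let $V$ be the half-twist of $F$. Theorem \ref{LG}, applied to each block,
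identifies $V^\Gamma$ with the cohomology of $X^\Gamma$. We get a map of $N=2$
vertex algebras
$$\pi\colon V^\Gamma\to V_{f_0,g_0}.$$
By Lemma \ref{pictures}, it maps the sector $k$ isomorphically onto the
component of $V_{f_0,g_0}$ of class $k\rho\in N/N_0$.

Let $A_j$ be the least common multiple of the $a_i$, $i\in I_j$. The
$k\in\Lambda$ with $k\rho\in N_0$ form the group $\bigoplus A_j\ZZ$. Let
$\zeta_j$ be the preimage of $1$ in the sector given by its $j$-th generator.
It is invertible, holomorphic and killed by $T$. So it is a central unit of
$F^\Gamma$.

\begin{definition}
The \emph{orbifold} is the theory $F^{\orb}=F^\Gamma/(\zeta_j-1)$, with
half-twist $V^{\orb}$. At the Gepner point this is the simple current
construction of the Gepner model and its Greene--Plesser orbifolds
\cite{Gep,GP}.
\end{definition}

\begin{proposition}\label{base}
The map $\pi$ induces an isomorphism $V^{\orb}\cong V_{f_0,g_0}$. This is a
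unitary module over the $N=2$ algebra. Its degrees are nonnegative, and its
only states of weight and degree zero are the multiples of the vacuum.
\end{proposition}

\begin{proof}
The first claim follows from the description of $\pi$. Spectral flow preserves
unitarity and degrees. A state of weight and degree zero in the sector $k$
comes from holomorphic states of the $F_j$ with charge $-\hat c_jk_j$ and weight
$\hat c_jk_j^2/2$. By Remark \ref{vertexop}, $k_jq_i\in\ZZ$ for all $i\in I_j$.
So $A_j$ divides $k_j$, and the state is equivalent to one in sector zero.
\end{proof}

\section{Main Theorem}\label{sec.main}

Fix a Landau--Ginzburg point. Let $S$ be the ring of formal power series in
variables $\delta f(m)$, $m\in\Delta$, and $\delta g(n)$,
$n\in\Delta^*\cap\Lambda\rho$. Put $f=f_0+\delta f$ and $g=g_0+\delta g$. At the
Gepner point all the coefficients of $f$ and $g$ vary. For an $S$-module $P$ of
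finite length, we write $V_{f,g}(P)$ for the cohomology of $D_{f,g}$ on
$\Fock_{M\oplus N}\otimes P$. Proposition \ref{base} lets us regard the classes
$[\ee^m]$, $[\ee^n]$ as elements of $V^{\orb}$.

\begin{theorem}\label{main}
There is a Maurer--Cartan element $\alpha\in V^{\orb}\otimes\mm$ of weight one,
charge zero and degree one, with linear term
$$\sum_m\delta f(m)\,G^-_{-1/2}[\ee^m]+\sum_n\delta g(n)\,G^+_{-1/2}[\ee^n],$$
and there are compatible isomorphisms of vertex algebras
$$\HH(V^{\orb}\otimes S/\mm^l,\alpha)\cong V_{f,g}(S/\mm^l),\qquad l\geq1,$$
which preserve weight, charge and degree.

Suppose in addition that $V^{\orb}$ has no holomorphic chiral or antichiral
primaries of charge $\pm1$ or $\pm2$. Then we can take
$$\alpha=G^-_{-1/2}\phi+G^+_{-1/2}\chi,$$
where $\phi$ is a power series of chiral primaries and $\chi$ is a power series
of antichiral primaries, all of weight $1/2$ and degree one. The isomorphisms
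then preserve the $N=2$ currents.
\end{theorem}

\begin{proof}
We place $\delta g(k\rho)$ in the sector $-k$ and $\delta f(m)$ in the sector
zero. Until Step 4 everything is homogeneous for this grading, and $P$ is a
graded $S$-module of finite length. Let $B=V\otimes X'\otimes X$ be the tensor
product of the algebras of Section \ref{sec.LG} over all blocks, and let
$u_0,u_1$ be the corresponding sums. We form $B^\Gamma$ using the total current
of each block, which has level $\hat c_j-\hat c_j+\hat c_j=\hat c_j$. The
sector, the weight and the charges of the blocks split $B^\Gamma$ into
finite-dimensional pieces. Inserting boundedly many further elements does not
affect the finiteness of the sums in Section \ref{sec.LG}.

\smallskip\noindent
\emph{Step 1. From free fields to $B^\Gamma$.}
The element
$$\gamma=\sum_mf(m)\,m^{ferm}\ee^m+\sum_n\delta g(n)\,n^{ferm}\ee^n$$
lies in $X^\Gamma\otimes S$, and $\gamma_{(0)}$ is the restriction of $D_{f,g}$.
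Define a linear map $\iota\colon X^\Gamma\to B^\Gamma$ by
$\iota(\sigma^kv)=\sigma^k(1\otimes1\otimes v)$. The state $\iota\gamma$ is
holomorphic. On $1\otimes1\otimes X$, the operators $\Delta_k$ of $B$ agree with
those of $X$. So \eqref{Li} shows that $\iota\gamma$ has regular operator product
with itself. It also has regular product with $Gu_0$, since $Gu_0$ commutes
with $X$ and with the currents. By Proposition \ref{ops}(3),
$Gu_0+\iota\gamma$ is a Maurer--Cartan element. Its differential is
$d_{Gu_0}+(\iota\gamma)_{(0)}$ and its product is $Y_{Gu_0}$.

Since $Gu_0$ commutes with the currents, perturbing by it commutes with the
extension by $\Gamma$. We showed that $Z=\CC$ for each block. So $\iota$ induces
an isomorphism of algebras $X^\Gamma\cong\HH(B^\Gamma,Gu_0)$. Truncate
$(B^\Gamma,d_{Gu_0})$ with respect to the grading $\deg_V+\deg_{X'}$. The operator
$(\iota\gamma)_{(0)}$ preserves this grading. It therefore acts on the terms of
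$$B^\Gamma\otimes P\leftarrow\tau B^\Gamma\otimes P\to X^\Gamma\otimes P,$$
and on the last one it acts as $\gamma_{(0)}$. It raises $\deg_X$, so both maps
remain quasi-isomorphisms for the total differentials. Thus
$$\HH(X^\Gamma\otimes P,\gamma)\cong\HH(B^\Gamma\otimes P,Gu_0+\iota\gamma).$$

\smallskip\noindent
\emph{Step 2. The gauge flow.}
Modulo $\mm$ we have $Gu_0+\iota\gamma=G(u_0+f_0)$. The gauge parameters of
Lemma \ref{path} are neutral for every block, so they lie in $B^\Gamma$. We apply
their flows to $Gu_0+\iota\gamma$, one block at a time. By Proposition
\ref{ops}(3), different blocks do not interact modulo $\mm$. We reach a
Maurer--Cartan element $Gu_1+\beta$ with $\beta\equiv0\bmod\mm$. By Lemma
\ref{gauge} the perturbed algebra is unchanged.

\smallskip\noindent
\emph{Step 3. From $B^\Gamma$ to $V^\Gamma$.}
The operator $\delta=(Gu_1)_{(0)}$ is a derivation of the theory
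$(F\otimes X'\otimes X)^\Gamma$. It commutes with the currents, and its cohomology
is $F^\Gamma$. We now let $\tau$ denote truncation for $\delta$ with respect to
$\deg_{X'}+\deg_X$. The two maps
$$B^\Gamma\leftarrow\tau B^\Gamma\to V^\Gamma$$
come from maps of theories, so they respect all the operations $Y^{(k)}$.

The kernel of $T$ on $B^\Gamma$ lies in $\tau B^\Gamma$. Indeed, its elements are
central, so they are killed by the translation operators of $X$ and $X'$
separately. The first of these is injective outside sector zero, because $T$
is injective on $\Fock_{m\oplus n}$ for $n\neq0$. So the kernel lies in
$V\otimes1\otimes1$. It follows that
$$\tau B^\Gamma/T\tau B^\Gamma\to B^\Gamma/TB^\Gamma$$
is a quasi-isomorphism of $L_\infty$ algebras with differential $\delta$. We
restrict it to weight one and charge zero, where the degree is an integer and
determines the parity.

By the Goldman--Millson theorem \cite{DR}, a quasi-isomorphism induces a
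bijection on gauge classes of Maurer--Cartan elements with coefficients in
$\mm$. So Lemma \ref{gauge} allows us to assume that $\beta$ has coefficients in
$\tau B^\Gamma$. Let $\alpha$ be its image in $V^\Gamma$. Filtering by powers of
$\mm$, we get
$$\HH(B^\Gamma\otimes P,Gu_1+\beta)\cong\HH(V^\Gamma\otimes P,\alpha).$$
In each step, the linear term of the Maurer--Cartan element is transported
modulo $T$ by the isomorphism of cohomology for $P=\CC$. The composition of
these isomorphisms is the one used to define $\pi$. So $\alpha$ has the stated
linear term.

\smallskip\noindent
\emph{Step 4. The orbifold.}
Steps 1--3 and the inclusion $X^\Gamma\subset\Fock_{M\oplus N}$ give maps
$$\pi_P\colon\HH(V^\Gamma\otimes P,\alpha)\to V_{f,g}(P)$$
that respect products and long exact sequences in $P$. The central elements
$\zeta_j$ are cocycles. By Proposition \ref{base} and induction on $l$, the part
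of $V_{f,g}(S/\mm^l)$ of weight and degree zero is $S/\mm^l$. So the $\zeta_j$ map
to scalars $\kappa_j\in1+\mm$.

A module over $\CC[\zeta_1^{\pm1},\ldots,\zeta_t^{\pm1}]$ that is graded by
sectors is free. By the $\mm$-adic filtration, the $\zeta_j-\kappa_j$ form a
regular sequence on every graded module over $(S/\mm^l)[\zeta^{\pm1}]$. Passing to
the quotient by them is therefore exact on such modules, and it commutes with
cohomology. We obtain maps
$$\HH\big((V^\Gamma\otimes P)/(\zeta_j-\kappa_j),\alpha\big)\to V_{f,g}(P).$$
They are isomorphisms for $P=\CC$ by Proposition \ref{base}, and so for all $P$ by
the five lemma. Multiplying the sector $k$ by $\prod\kappa_j^{k_j/A_j}$ is an
automorphism of the theory over $S$. It identifies the quotient with
$V^{\orb}\otimes P$, and it does not change the linear term of $\alpha$. This
proves the first part of the theorem.

\smallskip\noindent
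\emph{Step 5. Supersymmetry.}
Write $V^i$ for the part of $V^{\orb}$ of degree $i$. There are no negative
degrees, and $V^0$ consists of holomorphic states. By Proposition \ref{ops}(3),
the perturbed algebra in degree zero is the kernel of $\alpha_{(0)}$ on
$V^0\otimes S/\mm^l$, with the unperturbed product. So the $N=2$ currents of
$V_{f,g}$ give $N=2$ currents $\hat G^\pm,\hat J,\hat L\in V^0\otimes S$ that
deform the original ones. By skew-symmetry, $\hat G^\pm_{(0)}$ kills $\alpha$
modulo $T$.

States of weight zero are killed by $T$, by unitarity. Skew-symmetry then gives
$\alpha_{(0)}L=0$. So $L$ is a cocycle, and $\hat L_{(0)}L=TL$. For
$v=\hat L-L$ we get
$$0=v_{(0)}L=T(v-\tfrac12TL_1v).$$
Hence $\hat L=L$ in the Lie superalgebra $(V^0/TV^0)\otimes S$.

The operators $G^\pm_{-1/2}$ generate an exterior algebra that acts on each
$V^i/TV^i$. Decompose $V^i$ into irreducible unitary
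$\mathfrak{osp}(2|2)$-modules. A primary with $L_0>|J_0|/2$ contributes a free
module over the exterior algebra. A chiral or antichiral primary of positive
weight contributes itself and one descendant. A state of weight zero
contributes a trivial module.

Suppose that $\hat G^\pm=G^\pm+\epsilon^\pm$ modulo $T$, where the $\epsilon^\pm$
have coefficients in $\mm^l$. The brackets of the $\hat G^\pm$ equal those of the
$G^\pm$. So modulo $\mm^{l+1}$,
$$[G^+,\epsilon^+]=[G^-,\epsilon^-]=[G^+,\epsilon^-]+[G^-,\epsilon^+]=0.$$
The $\epsilon^\pm$ have weight $3/2$ and charge $\pm1$. Outside the free summands,
such states can only be descendants of chiral or antichiral primaries of charge
$\pm2$, which we have excluded. Free modules over an exterior algebra are
injective. So $\epsilon^\pm=[G^\pm,a]$ for some $a$ of weight one and charge zero,
and the automorphism $\exp a_{(0)}$ of the theory removes $\epsilon^\pm$.

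By induction we may assume that $\hat G^\pm\equiv G^\pm$ modulo $T$. There are no
holomorphic states of weight $1/2$ and charge $\pm1$, so $\hat G^\pm=G^\pm$. Then
also $\hat J=J$ and $\hat L=L$.

Now $\alpha$ is killed by both $G^\pm_{-1/2}$ in $V^1/TV^1$. A nonzero invariant
of a free summand has weight greater than one. So $\alpha$ is, modulo $T$, a sum
of descendants of chiral and antichiral primaries of weight $1/2$.
\end{proof}

\begin{corollary}\label{quintic}
Let $V^{\orb}$ be the half-twisted Gepner model of the quintic. Let
$\phi_1,\ldots,\phi_{101}$ and $\chi$ be bases of its chiral and antichiral
primaries of weight $1/2$ and degree one. Then
$$\alpha(t)=\sum_{i=1}^{101}t_i\,G^-_{-1/2}\phi_i+t_0\,G^+_{-1/2}\chi$$
is a Maurer--Cartan element. There is a formal submersion $(f,g)\mapsto t$ at the
Fermat point under which $\HH(V^{\orb},\alpha(t))$ pulls back to Borisov's family
$V_{f,g}$, as a family of $N=2$ vertex algebras.
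\end{corollary}

\begin{proof}
Here all $a_i=5$ and $N=N_0+\ZZ\deg^*$. The spectrum of the model is computed in
\cite{Gep}. It has the stated numbers of marginal primaries, and its holomorphic
chiral and antichiral primaries have charges $0$ and $\pm3$. So the second part
of Theorem \ref{main} applies, and it defines $t(f,g)$.

The classes $[\ee^m]$ span the degree one part of $\Jac(f_0)$, which has
dimension $101$. The class $[\ee^{\deg^*}]$ is a spectral flow of the class of
$c_1\cdots c_5$. It is nonzero, because $c_i=Gx_i$ is nonzero in each minimal
model. So $t(f,g)$ is a submersion, and it has a formal section. Restricting to
this section proves the first claim.
\end{proof}

\begin{remark}
By \cite{B1}, the algebras $V_{f,g}$ of a smooth quintic degenerate to the
cohomology of its chiral de Rham complex. So one algebraic family of complexes
computes both this cohomology and the perturbation series of the half-twisted
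Gepner model. This is a form of Gepner's correspondence that involves states of
all weights.
\end{remark}

\section{Open questions}\label{sec.oq}

\begin{question}
Is the change of parameters in Corollary \ref{quintic} given by the ratios of
periods that define flat coordinates at the Gepner point? We expect so, but we
have computed only its linear term.
\end{question}

\begin{question}
Do the equations of motion in Definition \ref{defLG} follow from modular
invariance, once the chiral ring is a Jacobian ring and the central charge has
the expected value?
\end{question}

\begin{question}
Is there an analog of Theorem \ref{LG} for theories with integral charges? It
would identify $V_{f,g}$ with a half-twist at finite values of the K\"ahler
parameters, and it might apply to cones that are not simplicial.
\end{question}

\begin{thebibliography}{99}

\bibitem{BGM} A. Belavin, D. Gepner, G. Makarov, \emph{Free-field construction of
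heterotic string compactified on Calabi--Yau orbifolds via correspondence with
$N=2$ SCFT minimal models}, arXiv:2606.27490.

\bibitem{B1} L. Borisov, \emph{Vertex algebras and mirror symmetry},
Comm. Math. Phys. 215 (2001).

\bibitem{B2} L. Borisov, \emph{Chiral rings of vertex algebras of mirror
symmetry}, arXiv:math/0209301.

\bibitem{DR} V. Dolgushev, C. Rogers, \emph{A version of the Goldman--Millson
theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015).

\bibitem{FS} B. Feigin, A. Semikhatov, \emph{Free-field resolutions of the unitary
$N=2$ super-Virasoro representations}, arXiv:hep-th/9810059.

\bibitem{FMS} D. Friedan, E. Martinec, S. Shenker, \emph{Conformal invariance,
supersymmetry and string theory}, Nucl. Phys. B 271 (1986).

\bibitem{GKW} D. Gaiotto, J. Kulp, J. Wu, \emph{Higher operations in perturbation
theory}, arXiv:2403.13049.

\bibitem{Gep} D. Gepner, \emph{Exactly solvable string compactifications on
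manifolds of $SU(N)$ holonomy}, Phys. Lett. B 199 (1987).

\bibitem{Get} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras},
Ann. of Math. 170 (2009).

\bibitem{GM} V. Gorbounov, F. Malikov, \emph{Vertex algebras and the
Landau--Ginzburg/Calabi--Yau correspondence}, arXiv:math/0308114.

\bibitem{GP} B. Greene, M. R. Plesser, \emph{Duality in Calabi--Yau moduli space},
Nucl. Phys. B 338 (1990).

\bibitem{HK} Y.-Z. Huang, L. Kong, \emph{Full field algebras}, arXiv:math/0511328.

\bibitem{KW} S. Kachru, E. Witten, \emph{Computing the complete massless spectrum
of a Landau--Ginzburg orbifold}, Nucl. Phys. B 407 (1993).

\bibitem{LVW} W. Lerche, C. Vafa, N. Warner, \emph{Chiral rings in $N=2$
superconformal theories}, Nucl. Phys. B 324 (1989).

\bibitem{Li} H. Li, \emph{The physics superselection principle in vertex operator
algebra theory}, J. Algebra 196 (1997).

\bibitem{LZ} S. Li, J. Zhou, \emph{Regularized integrals on Riemann surfaces and
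modular forms}, Comm. Math. Phys. 388 (2021).

\bibitem{MSV} F. Malikov, V. Schechtman, A. Vaintrob, \emph{Chiral de Rham
complex}, Comm. Math. Phys. 204 (1999).

\bibitem{Mo1} Y. Moriwaki, \emph{Cohomology ring of unitary $N=(2,2)$ full vertex
algebra and mirror symmetry}, arXiv:2504.09919.

\bibitem{Mo2} Y. Moriwaki, \emph{Convergence and operadic compatibility of bulk and
boundary OPEs in two-dimensional conformal field theory}, arXiv:2410.02648.

\bibitem{Pa} S. Parkhomenko, \emph{Gepner-like models and
Landau--Ginzburg/sigma-model correspondence}, preprint (2008).

\bibitem{W1} E. Witten, \emph{Mirror manifolds and topological field theory},
arXiv:hep-th/9112056.

\bibitem{W2} E. Witten, \emph{On the Landau--Ginzburg description of $N=2$ minimal
models}, arXiv:hep-th/9304026.

\bibitem{Za} A. Zamolodchikov, \emph{Conformal symmetry and multicritical points in
two-dimensional quantum field theory}, Sov. J. Nucl. Phys. 44 (1986).

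\bibitem{ZF} A. Zamolodchikov, V. Fateev, \emph{Disorder fields in two-dimensional
conformal quantum field theory and $N=2$ extended supersymmetry},
Sov. Phys. JETP 63 (1986).

\end{thebibliography}

\end{document}
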